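\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype,booktabs}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{{\bf E}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\A}{{\tt A}}

\begin{document}

\title[Importance sampling of Fibonacci matchings]
{A short proof of the central limit theorems
for sequential importance sampling of Fibonacci matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Diaconis and Kolesnik proved central limit theorems for sequential
importance sampling of Fibonacci matchings in random, fixed and greedy
order. We obtain all three, with their exact constants, from one residue
calculation. For the random order, the point is that the reciprocal of the
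generating function is a small analytic perturbation of $1-z-z^2$.
\end{abstract}

\maketitle

\section{Introduction}

Sequential importance sampling estimates the number of perfect matchings
in a bipartite graph by building one at random, an edge at a time, and
reporting the product $T$ of the numbers of options met along the way. By a
theorem of Chatterjee and Diaconis \cite{CD18}, the number of runs needed
is governed by the distribution of $\log T$ at a uniformly random matching.

Diaconis and Kolesnik \cite{DK} showed that this distribution is
asymptotically normal for three natural algorithms on Fibonacci matchings.
Their hardest case, the random order, combines a long computation of
moments with a limit theorem for divide-and-conquer recurrences. In this
work we give a proof that needs neither, and that treats the three
algorithms alike. It uses only first-course complex analysis, the
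contraction mapping principle and L\'evy's continuity theorem.

\subsection{Setup}

The {\it Fibonacci matchings} of size $n$ are the elements of
\[
{\mathcal F}_{n,1}=\{\pi\in S_n:|\pi(i)-i|\le1\text{ for all }i\}.
\]
Their cycles are fixed points and transpositions of adjacent indices, so
the numbers $F_{n,1}=|{\mathcal F}_{n,1}|$, with $F_{0,1}=1$, have
generating function $1/(1-z-z^2)$.

Each algorithm visits the indices one at a time. At index $i$, it picks
$\pi(i)$ uniformly from its {\it options}, that is, the values which
together with the earlier choices extend to a Fibonacci matching.
Algorithm $\A_r$ visits in a uniformly random order, and $\A_f$ in the
order $1,2,\ldots,n$. The greedy algorithm $\A_g$ always goes to the
smallest unvisited index among those with the most options.

The {\it weights} $T_r(\pi)$, $T_f(\pi)$ and $T_g(\pi)$ are the products of
the numbers of options along a run that produces $\pi$. A forced step
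contributes a factor of $1$. As in the analysis in \cite{DK}, the weight
$T_r(\pi)$ is the reciprocal of the probability of $\pi$ given the order
used, so it depends on that order too. Throughout, $\pi$ is uniform on
${\mathcal F}_{n,1}$ and the random order is independent of $\pi$.

\subsection{Results}

We prove the main theorem of \cite{DK}.

\begin{thm}[{\cite{DK} Theorem 1.1}]\label{T_main}
For each $a\in\{r,f,g\}$, as $n\to\infty$,
\begin{equation}\label{E_CLT}
\frac{\log T_a(\pi)-\mu_a n}{\sigma_a\sqrt n}\xrightarrow{d}N(0,1),
\end{equation}
where
\begin{align*}
\mu_r&\doteq0.4944,&\mu_f&\doteq0.5016,&\mu_g&\doteq0.4913,\\
\sigma_r^2&\doteq0.0267,&\sigma_f^2&\doteq0.0430,&\sigma_g^2&\doteq0.0195.
\end{align*}
\end{thm}

Theorems \ref{T_r}, \ref{T_f} and \ref{T_g} give the six constants in
closed form. They agree with those in \cite{DK}.

\subsection{Discussion}

\subsubsection{Comparing proofs}
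For $\A_r$, both proofs start by conditioning on the first step. This gives
a Riccati equation, found in \cite{DK}, for a generating function $X$.
There the equation is used to compute two moments of $\log T_r$, by solving
two further differential equations and expanding at double and triple
poles. Normality is then deduced from the theory of Neininger and
R\"uschendorf \cite{NR04}. For $\A_f$, that theory is applied to a modified
algorithm, and $\A_g$ is handled by comparison with a renewal process.

We work instead with $V=1-1/X$. In the equation for $V$, every term
involving the unknown carries a small factor, so $V$ is analytic on a disc
that extends past the pole of $X$. Nothing has to be solved explicitly. The
pole is the root of $V=1$, and its motion gives the limit law and both
constants at once. For $\A_f$ and $\A_g$, the role of $V$ is played by a
polynomial in $z$.

\subsubsection{Related works}
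Deducing normality from a moving pole is the method of Bender \cite{B73};
see Flajolet and Sedgewick \cite{FS09} Chapter~IX, and Lee \cite{L24} for a
version in terms of the reciprocal of the generating function.
Lemma~\ref{L_pole} is an instance of this method, and we include its short
proof. Flajolet, Gourdon and Mart\'inez \cite{FGM97} applied the method to
Riccati equations arising from binary search trees. Diaconis and Kolesnik
themselves mention analytic combinatorics as a possible route to central
limit theorems, without carrying it out. What we add is the form
\eqref{E_V} of their equation, which makes this route a short one.

The fixed order case has several other proofs, discussed in \cite{DK}, and
Tsao \cite{T20} has extended it to all band widths using inhomogeneous
Markov chains. For the random order we know of no earlier proof besides
that in \cite{DK}.

\section{Background}

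\subsection{Notation}

We use the constants
\[
p=\frac{\sqrt5-1}{2},\qquad s=\frac1{\sqrt5},\qquad
\alpha=\log2,\qquad\beta=\log3.
\]
Note that $p+p^2=1$ and $1+2p=\sqrt5$. For any one of the algorithms, let
$Y_n=\log T(\pi)$, with $Y_0=0$, and for complex $t$ put
\[
x_n=x_n(t)=F_{n,1}\,\E e^{tY_n},\qquad X(z,t)=\sum_{n\ge0}x_nz^n.
\]
We regard $X$ as a formal power series in $z$. In each case
$X(z,0)=1/(1-z-z^2)$. Subscripts $z$ and $t$ denote partial derivatives,
and $D=z\,\partial/\partial z$. Finally, let
$\Omega_\eps=\{(z,t)\in{\mathbb C}^2:|z|<1,\ |t|<\eps\}$.

\subsection{Normality, via a moving pole}

\begin{lem}\label{L_pole}
Suppose that $(1-V)X=U$, where $U$ and $V$ are analytic on some
$\Omega_\eps$ and $U(z,0)\ne0$ for $|z|<1$. Then
$(Y_n-\mu n)/\sqrt n\xrightarrow{d}N(0,\sigma^2)$, where
\begin{equation}\label{E_const}
m=DV,\qquad
\mu=\frac{V_t}{m},\qquad
\sigma^2=\frac{V_{tt}-2\mu\,DV_t+\mu^2D^2V}{m},
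\end{equation}
with all derivatives evaluated at $(z,t)=(p,0)$.
\end{lem}

\begin{proof}
The only zero of $1-V(z,0)=(1-z-z^2)U(z,0)$ in the unit disc is a simple
one at $p<2/3$. In particular $m\neq0$. By the implicit function theorem,
there is a function $\lambda$, analytic near $0$ with $\lambda(0)=0$, such
that $\rho(t)=pe^{-\lambda(t)}$ satisfies $V(\rho(t),t)=1$.
Differentiating this identity twice gives $\lambda'(0)=\mu$ and
$\lambda''(0)=\sigma^2$.

Restrict $t$ to a small disc about $0$. Then $|\rho(t)|\le2/3$, the
function $U/(1-V)$ is uniformly bounded on the circle $|z|=3/4$, and by
Rouch\'e's theorem the simple zero $\rho(t)$ is the only zero of $1-V$
inside this circle. Integrating $z^{-n-1}U/(1-V)$ around the circle, we
find by the residue theorem that, uniformly in $t$,
\[
x_n(t)=C(t)\rho(t)^{-n}+O((4/3)^n),\qquad
C(t)=\frac{U(\rho(t),t)}{DV(\rho(t),t)}.
\]
Here $C$ is continuous and $C(0)\ne0$. Dividing by $x_n(0)$ yields
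\begin{equation}\label{E_mgf}
\E e^{tY_n}=e^{n\lambda(t)}\Big[\frac{C(t)}{C(0)}+O((8/9)^n)\Big].
\end{equation}
For real $\theta$ and $t=i\theta/\sqrt n$, the bracket tends to $1$ and
$n\lambda(t)-n\mu t\to-\sigma^2\theta^2/2$. L\'evy's continuity theorem
finishes the proof.
\end{proof}

Although we do not need it, Cauchy's estimates, applied to the logarithm of
the bracket in \eqref{E_mgf}, also give $\E Y_n=\mu n+O(1)$ and
$\var Y_n=\sigma^2n+O(1)$.

In the special case that $V(z,t)=c^tV(z,0)$, the formulas \eqref{E_const}
reduce to
\begin{equation}\label{E_simple}
\mu=\frac{\log c}{m},\qquad \sigma^2=\frac{D^2V-m^2}{m^3}\log^2c.
\end{equation}

\section{Fibonacci matchings ${\mathcal F}_{n,1}$}

We now prove Theorem~\ref{T_main} by finding $U$ and $V$ for each algorithm
in turn.

\subsection{Random order algorithm $\A_r$}

\begin{thm}\label{T_r}
The limit \eqref{E_CLT} holds for $\A_r$, with
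\begin{align*}
\mu_r&=\frac{13-12s}{30}\,\alpha+\frac{1+s}{5}\,\beta\doteq0.4944,\\
\sigma_r^2&=\frac{9441s-3610}{4500}\,\alpha^2
+\frac{565-1579s}{1125}\,\alpha\beta
+\frac{131s-35}{500}\,\beta^2\doteq0.0267.
\end{align*}
\end{thm}

The main step is the following lemma. Put
\[
q_2(z,v)=2(v+z)(1-v),\qquad q_3(z,v)=v(v+2z).
\]

\begin{lem}\label{L_r}
For $\A_r$, the series $V=1-1/X$ is analytic on some $\Omega_\eps$, and
\begin{equation}\label{E_V}
V_z=1+2z+(2^t-1)\,q_2(z,V)+(3^t-1)\,q_3(z,V),\qquad V(0,t)=0.
\end{equation}
\end{lem}

We deduce the theorem first, and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{T_r}]
Lemma~\ref{L_pole} applies with $U=1$, so it only remains to evaluate
\eqref{E_const}. By \eqref{E_V}, $V(z,0)=z+z^2$. For $c=2,3$, let
\[
Q_c(z)=\int_0^zq_c(w,w+w^2)\,dw,\qquad
R_c(z)=\frac{\partial q_c}{\partial v}(z,z+z^2).
\]
Differentiate \eqref{E_V} once and twice in $t$ at $t=0$, and integrate in
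$z$. This gives the polynomials
\begin{align}
V_t(z,0)&=\alpha Q_2+\beta Q_3,\label{E_Vt}\\
V_{tt}(z,0)&=\alpha^2Q_2+\beta^2Q_3
+2\int_0^z(\alpha R_2+\beta R_3)(\alpha Q_2+\beta Q_3)\,dw.\label{E_Vtt}
\end{align}
At $(p,0)$ we have $m=p+2p^2=\sqrt5\,p$ and $D^2V=p+4p^2=(2-s)m$. Moreover
$DV_t=\beta m$, since $q_2(p,1)=0$ and $q_3(p,1)=1+2p$. Hence
\begin{equation}\label{E_r}
\mu_r=\frac{V_t(p,0)}{m},\qquad
\sigma_r^2=\frac{V_{tt}(p,0)}{m}-2\beta\mu_r+(2-s)\mu_r^2.
\end{equation}
Setting $z=p$ in \eqref{E_Vt} and \eqref{E_Vtt} gives the stated values.
The arithmetic is written out in Appendix~\ref{S_app}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L_r}]
Condition on the first index $i$ visited and on the value $\pi(i)$. These
determine the cycle of $\pi$ containing $i$. If $j$ indices lie to the left
of this cycle and $k$ to the right, then the conditioning event has
probability $F_{j,1}F_{k,1}/(nF_{n,1})$. Given this event, the matchings
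and relative orders on the two sides are independent and uniform. The
weight $T_r(\pi)$ is the product of the weights of the two sides and the
number of options at $i$, since the partner of $i$, if any, is forced.

The number of options at $i$ is $1+\ind_{j>0}+\ind_{k>0}$ if $\pi(i)=i$. It
is $2+\ind_{j>0}$ if $\pi(i)=i+1$, and the case $\pi(i)=i-1$ is symmetric.
Therefore, for $n\ge1$,
\[
nx_n=\sum_{j+k=n-1}(1+\ind_{j>0}+\ind_{k>0})^t\,x_jx_k
+2\sum_{j+k=n-2}(2+\ind_{j>0})^t\,x_jx_k.
\]
Since $x_0=1$, this says that
\[
X_z=1+2\cdot2^t(X-1)+3^t(X-1)^2+2zX\big[2^t+3^t(X-1)\big].
\]
Now divide by $X^2$. As $1/X=1-V$ and $(X-1)/X=V$, we obtain
\[
V_z=(1-V)^2+2^tq_2(z,V)+3^tq_3(z,V).
\]
This is \eqref{E_V}, because $(1-v)^2+q_2(z,v)+q_3(z,v)=1+2z$.

For analyticity, put $h(z,v,t)=(2^t-1)q_2(z,v)+(3^t-1)q_3(z,v)$ and write
\eqref{E_V} as
\begin{equation}\label{E_fix}
V(z,t)=z+z^2+\int_0^zh(w,V(w,t),t)\,dw.
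\end{equation}
Choose $\eps$ so small that $|h|$ and $|\partial h/\partial v|$ are at most
$1/2$ when $|z|\le1$, $|v|\le3$ and $|t|\le\eps$. The analytic functions on
$\Omega_\eps$ of modulus at most $3$ form a complete metric space under the
supremum distance. The right side of \eqref{E_fix} maps this space into
itself and contracts distances by a factor of $1/2$, so it has a fixed
point. Since \eqref{E_fix} determines each coefficient of a power series in
$z$ from the earlier ones, the Taylor series of this fixed point is $V$.
\end{proof}

\subsection{Fixed order algorithm $\A_f$}

\begin{thm}\label{T_f}
The limit \eqref{E_CLT} holds for $\A_f$, with
\[
\mu_f=\frac{1+s}{2}\,\alpha\doteq0.5016,\qquad
\sigma_f^2=s^3\alpha^2\doteq0.0430.
\]
\end{thm}

\begin{proof}
For $n\ge2$, index $1$ has two options, which leave problems of sizes $n-1$
and $n-2$. Thus $x_n=2^t(x_{n-1}+x_{n-2})$, with $x_0=x_1=1$, and
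Lemma~\ref{L_pole} applies with
\[
V=2^t(z+z^2),\qquad U=1+(1-2^t)z.
\]
Here $m=\sqrt5\,p=2/(1+s)$ and $D^2V-m^2=p-p^2=p^3$. The constants follow
from \eqref{E_simple}.
\end{proof}

\subsection{Greedy algorithm $\A_g$}

\begin{thm}\label{T_g}
The limit \eqref{E_CLT} holds for $\A_g$, with
\[
\mu_g=s\beta\doteq0.4913,\qquad
\sigma_g^2=(1-11s^3)\beta^2\doteq0.0195.
\]
\end{thm}

\begin{proof}
For $n\ge3$, the algorithm starts at index $2$, which has three options.
Either of $\pi(2)=1$ and $\pi(2)=2$ forces $\pi(1)$ and leaves a problem of
size $n-2$. The choice $\pi(2)=3$ forces $\pi(1)=1$ and $\pi(3)=2$, and
leaves a problem of size $n-3$. Thus $x_n=3^t(2x_{n-2}+x_{n-3})$, with
$x_0=x_1=1$ and $x_2=2\cdot2^t$, and Lemma~\ref{L_pole} applies with
\[
V=3^t(2z^2+z^3),\qquad U=1+z+2(2^t-3^t)z^2.
\]
Here $m=4p^2+3p^3=\sqrt5$ and $D^2V-m^2=8p^2+9p^3-5=5\sqrt5-11$. Again the
constants follow from \eqref{E_simple}.
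\end{proof}

\appendix

\section{Supplementary arithmetic}\label{S_app}

We evaluate \eqref{E_r}. From the definitions,
\begin{align*}
Q_2&=2z^2-\tfrac23z^3-\tfrac32z^4-\tfrac25z^5,&R_2&=2-6z-4z^2,\\
Q_3&=z^3+z^4+\tfrac15z^5,&R_3&=4z+2z^2.
\end{align*}
The powers $p^2,\ldots,p^8$ are
\[
1-p,\quad 2p-1,\quad 2-3p,\quad 5p-3,\quad 5-8p,\quad 13p-8,\quad 13-21p.
\]
Hence $Q_2(p)=(26-25p)/30$ and $Q_3(p)=2/5$. Since $1/m=(1+s)/2$ and
$p/m=s$, this gives $\mu_r$. Next, the three products
\begin{align*}
R_2Q_2&=4z^2-\tfrac{40}3z^3-7z^4+\tfrac{163}{15}z^5+\tfrac{42}5z^6+\tfrac85z^7,\\
R_2Q_3+R_3Q_2&=10z^3-\tfrac83z^4-\tfrac{254}{15}z^5-\tfrac{49}5z^6-\tfrac85z^7,\\
R_3Q_3&=4z^4+6z^5+\tfrac{14}5z^6+\tfrac25z^7
\end{align*}
have integrals $(232p-157)/90$, $(98-143p)/90$ and $(1+3p)/20$ over
$[0,p]$. By \eqref{E_Vtt},
\[
V_{tt}(p,0)=\frac{389p-236}{90}\,\alpha^2+\frac{98-143p}{45}\,\alpha\beta
+\frac{5+3p}{10}\,\beta^2.
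\]
Using $s^2=1/5$, the three terms of $\sigma_r^2$ in \eqref{E_r}, and their
sum, have the following coefficients.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc}
\toprule
&$\alpha^2$&$\alpha\beta$&$\beta^2$\\\hline
$V_{tt}(p,0)/m$&$(271s-118)/90$&$(49-94s)/45$&$(5+11s)/20$\\
$-2\beta\mu_r$&$0$&$(12s-13)/15$&$-(2+2s)/5$\\
$(2-s)\mu_r^2$&$(2290-4109s)/4500$&$(105-43s)/375$&$(10+14s)/125$\\\hline
$\sigma_r^2$&$(9441s-3610)/4500$&$(565-1579s)/1125$&$(131s-35)/500$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
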